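# A short proof of Shelah's Black Box Trichotomy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Black Box Trichotomy Theorem. The free families are built directly from the definition of pp, with no theorem of pcf theory. All the many-coloured black boxes follow from one elementary lemma. Two subclauses of the printed theorem need restrictions that are implicit in its original proof. We state these restrictions, and an appendix shows that one of the subclauses can fail without them.

## 1. Introduction

### Notation

Throughout, $\mu$ is a singular strong limit cardinal, and
$$\kappa=\operatorname{cf}\mu,\qquad \lambda=2^\mu,\qquad \lambda_1=\min\{\chi:2^\chi>\lambda\}.$$
We fix an infinite regular $\sigma<\kappa$ and write $S^\lambda_\sigma=\{\delta<\lambda:\operatorname{cf}\delta=\sigma\}$. We have $\mu^{<\kappa}=\mu$, $\mu<\lambda_1\le\lambda$ and $\lambda^{<\lambda_1}=\lambda$. Since $2^{\lambda_1}\le\lambda^{\operatorname{cf}\lambda_1}$, the cardinal $\lambda_1$ is regular.

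Shelah's hypothesis $\mu\in\mathbf C_\kappa$ says that $\operatorname{pp}(\mu)=^+2^\mu$. We use only the following consequence, which is immediate from the definition of pp.

> **(P)** For each $\chi<\lambda$ there are a proper ideal $J$ on $\kappa$ and regular cardinals $\mu_i<\mu$ ($i<\kappa$), tending to $\mu$ modulo $J$, such that any $\chi$ members of $\prod_i\mu_i$ have a $<_J$-upper bound.

A family $\langle f_\alpha:\alpha\in I\rangle$ of functions on $\kappa$ is **$\mu^+$-free** if for each $a\in[I]^{\le\mu}$ there are *thresholds* $j_\alpha<\kappa$ ($\alpha\in a$) such that
$$f_\alpha(j)\ne f_\beta(j)\quad\text{for distinct }\alpha,\beta\in a\text{ and all }j\ge j_\alpha,j_\beta .$$
A family of sets of order type $\kappa$ is $\mu^+$-free if any at most $\mu$ of them have pairwise disjoint nonempty final segments.

Let $\rho>\mu$ be regular and $S\subseteq\rho$ stationary. A **system** on $S$ (a "weak ladder system" in [1]) is a sequence $\bar C=\langle C_\delta:\delta\in S\rangle$ with $C_\delta\subseteq\delta$. The theorem involves two black boxes.

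* $\mathrm{BB}(\bar C,\theta)$: there are functions $c_\delta:C_\delta\to\theta$ and $\rho$ pairwise disjoint subsets of $S$ such that every $f:\rho\to\theta$ extends $c_\delta$ for stationarily many $\delta$ in each of these subsets.
* $\Phi(\bar C,\theta)$: for all colourings $F_\delta:{}^{C_\delta}\lambda\to\theta$ ($\delta\in S$) there is $c:S\to\theta$ such that every $f:\rho\to\lambda$ satisfies $F_\delta(f{\restriction}C_\delta)=c(\delta)$ for stationarily many $\delta\in S$.

These are Shelah's $\mathrm{BB}(J^{\rm nst}_S,\bar C,\theta,\cdot)$ and $\mathrm{BB}(J^{\rm nst}_S,\bar C,(2^\mu,\theta),\cdot)$. We say that $\bar C$ **predicts** if, for every stationary $T\subseteq S$ and every $\theta$ with $2\le\theta<\mu$:

* (i) $\mathrm{BB}(\bar C{\restriction}T,\theta)$ holds, provided $|C_\delta|<\mu$ for all $\delta\in T$;
* (ii) $\Phi(\bar C{\restriction}T,\theta)$ holds.

A system on $S\subseteq S^\lambda_\sigma$ is **tame** if there are families $\mathcal A_\alpha\subseteq[\lambda]^{<\lambda_1}$ ($\alpha<\lambda$), each of size $<\lambda$, such that every $C_\delta$ is covered by at most $\sigma$ members of $\bigcup_{\alpha<\delta}\mathcal A_\alpha$. There are two main examples.

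* If $\lambda_1=\lambda$, every system on $S$ is tame: let $\mathcal A_\alpha$ consist of the single set $\alpha$.
* Suppose each $C_\delta$ is cofinal in $\delta$ and has size $<\lambda_1$. Suppose also that $\bar C$ is *shallow*, meaning that each $\mathcal A_\alpha=\{C_\delta\cap\alpha:\delta\in S,\ \alpha\in C_\delta\}$ has size $<\lambda$. Then $\bar C$ is tame.

### The theorem

**Theorem 1** (Shelah [1, Theorem 1.22]). *If $\mu\in\mathbf C_\kappa$, or just (P) holds, then at least one of (A), (B), (C) holds.*

**(A)** *There is a $\mu^+$-free subset of ${}^\kappa\mu$ of size $2^\mu$.*

**(B)** *$\lambda=\lambda^{<\lambda}$, $\chi^\sigma<\lambda$ for all $\chi<\lambda$, and every system on a stationary subset of $S^\lambda_\sigma$ predicts.*

**(C)** *All of the following hold.*

* (a) *$\lambda_1<\lambda$, both are regular, and $\chi^\sigma<\lambda$ for all $\chi<\lambda$.*
* (b) *Every tame system on a stationary subset of $S^\lambda_\sigma$ predicts.*
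* (c) *Every stationary $S\subseteq\lambda_1$ carries a $\mu^+$-free system of sets of order type $\kappa$ that predicts.*
* (c′) *Every system on a stationary $S\subseteq\lambda_1$ with $\sup C_\delta<\delta$ for all $\delta\in S$ predicts. If $S$ is a club, or just is not in the weak diamond ideal, then $\Phi(\bar C,2)$ holds for every system on $S$.*

In (c), as in [1], a bounded initial segment of $S$ is ignored.

**Relation to the printed statement.** Clauses (A), (B), (C)(a) and (C)(c) have their full printed strength. The other two are printed in abbreviated form, as "like (b)" of case (B). Our versions include what the proof in [1] establishes.

* Clause (C)(b) is deduced there from [1, Theorem 1.18], which quotes [2, Claim 1.10]. That result assumes a shallow system of cofinal ladders: see hypothesis (e) of Theorem 1.18 and [2, Definition 1.5]. We prove the clause for the larger class of tame systems. Neither [1] nor this paper proves it assuming only $|C_\delta|<\lambda_1$.
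* Clause (C)(c′) is deduced there from [1, Conclusion 2.7], which treats systems with $C_\delta\subseteq\mu$, and it refers to the two-colour weak diamond of [6]. We cover both. Read as allowing arbitrary systems and more than two colours simultaneously, the clause is consistently false in the case where [1] asserts it (Proposition 8).

We do not claim the trichotomy with the unrestricted readings of these two subclauses.

### Previous proofs, and what is new

To my knowledge, [1] contains the only previous proof of the trichotomy. It has four ingredients:

1. free families, obtained from the no-hole theorem and other results of [3], and enlarged in [1, 3.6 and 3.10];
2. a separation principle, Sep [1, Claim 2.6];
3. the middle diamond theorem at $2^\mu$ [2, Claim 1.10];
4. a separate prediction theorem at $\lambda_1$ [1, Claim 2.2].

The simplest account of ingredients 2 and 3 that I know is by Carvalho, Inamdar and Rinot [4, §2]. Shelah [5] has recently reproved Sep and extended the existence of free families to all singular strong limit cardinals. Each of these proofs of Sep first extracts many separating coordinates and then catches them in a covering family.

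Our proof is simpler in two ways.

* **One short lemma replaces ingredients 2–4.** Lemma 4 uses all test functions that depend on an initial segment of their argument. No extraction of coordinates or covering family is needed. The black boxes at $\lambda$ and $\lambda_1$ then follow by a few lines of counting each.
* **No pcf theorem is used.** We work with whatever ideal (P) provides and pass to initial segments at the end. This avoids both the no-hole theorem and the representation of pp modulo the bounded ideal.

Several ideas are inherited. Merging counterexamples is the device from Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$. The use of test functions, the two counting arguments and Lemma 3 come from [1, 2]. The recursion in Lemma 2 is in the style of [3, Chapter II]. Lemma 7 is due to Devlin and Shelah [6].

Beyond cardinal arithmetic and the basic properties of clubs, the proof of Theorem 1 quotes only Fodor's lemma and Solovay's theorem that a stationary subset of a regular $\rho>\omega$ splits into $\rho$ stationary sets.

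## 2. Free families

Call a cardinal $\chi$ **good** if there is a $\mu^+$-free family of $\chi$ functions from $\kappa$ into a set of size $\mu$. Thus (A) says that $\lambda$ is good.

**Lemma 2.** *Under (P), every $\chi<\lambda$ is good.*

*Proof.* We may assume $\chi\ge\mu$. Take $J$ and $\mu_i$ from (P). For each limit $\delta\le\chi$ of cofinality $<\mu$, fix a cofinal $e_\delta\subseteq\delta$ of size $<\mu$. Recursively choose a $<_J$-increasing sequence $\langle f_\alpha:\alpha<\chi\rangle$ in $\prod_i\mu_i$ with
$$\sup\{f_\gamma:\gamma\in e_\delta\cap\alpha\}<_J f_\alpha\quad\text{for all such }\delta .$$
This is possible because each pointwise supremum lies in the product modulo $J$, and there are at most $\chi$ functions to dominate.

*Claim.* For each $a\in[\chi]^{<\mu}$ there are $u_\alpha\in J$ ($\alpha\in a$) such that $f_\alpha(i)<f_\beta(i)$ whenever $\alpha<\beta$ are in $a$ and $i\notin u_\alpha\cup u_\beta$.

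We use induction on the least $\delta$ with $a\subseteq\delta$. The empty case is trivial. If $a$ has a maximum $\gamma$, apply the induction hypothesis to $a\cap\gamma$, add $\{i:f_\alpha(i)\ge f_\gamma(i)\}$ to each $u_\alpha$, and put $u_\gamma=\emptyset$.

Otherwise $e_\delta$ is defined. Put $\alpha'=\min(e_\delta\setminus\alpha)$ and split $a$ into blocks according to the value of $\alpha'$. Each block is bounded in $\delta$, so the induction hypothesis gives sets $u_\alpha$ that work within it. Enlarge $u_\alpha$ within $J$ so that
$$\sup\{f_\gamma(i):\gamma\in e_\delta\cap\alpha\}<f_\alpha(i)\le f_{\alpha'}(i)\quad\text{for }i\notin u_\alpha .$$
If $\alpha<\beta$ lie in different blocks, then $\alpha'\in e_\delta\cap\beta$. Hence $f_\alpha(i)\le f_{\alpha'}(i)<f_\beta(i)$ for $i\notin u_\alpha\cup u_\beta$. This proves the claim.

We now show that the functions $j\mapsto f_\alpha{\restriction}j$, from $\kappa$ to ${}^{<\kappa}\mu$, form a $\mu^+$-free family. Fix an injection $\pi:\kappa\times\kappa\to\kappa$ with $\pi(k,i)>i$. Given $a\in[\chi]^{\le\mu}$, partition it into sets $a_k$ ($k<\kappa$) of size $<\mu$, and apply the claim to each. For $\alpha\in a_k$, pick $i\notin u_\alpha$ and put
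$$r_\alpha=\pi(k,i),\qquad t_\alpha=f_\alpha{\restriction}r_\alpha .$$
The $t_\alpha$ are pairwise distinct, because two of the same length have the same $k$ and $i$, and so differ at $i$.

Hence, for each $\alpha\in a$, fewer than $\kappa$ elements $\beta\in a\setminus\{\alpha\}$ satisfy $t_\beta\subseteq t_\alpha$. Choose $j_\alpha\in[r_\alpha,\kappa)$ with $f_\beta{\restriction}j_\alpha\ne f_\alpha{\restriction}j_\alpha$ for all these $\beta$.

These thresholds work. Suppose $\alpha\ne\beta$ and $f_\alpha{\restriction}j=f_\beta{\restriction}j$ for some $j\ge j_\alpha,j_\beta$. By symmetry assume $r_\beta\le r_\alpha$. Then $t_\beta\subseteq t_\alpha$, contrary to the choice of $j_\alpha$. ∎

**Lemma 3.** *If (P) holds and (A) fails, then $\lambda$ is regular and $\chi^\sigma<\lambda$ for all $\chi<\lambda$.*

*Proof.* By Lemma 2, $\lambda$ is the least cardinal that is not good. So two closure properties suffice.

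First, if $\tau$ and all $\chi_\xi$ ($\xi<\tau$) are good, then so is $\sum_{\xi<\tau}\chi_\xi$. Given witnesses $\langle f_\xi:\xi<\tau\rangle$ and $\langle g^\xi_\alpha:\alpha<\chi_\xi\rangle$, assign to $(\xi,\alpha)$ the function $j\mapsto(f_\xi(j),g^\xi_\alpha(j))$. As its threshold, use the larger of those of $f_\xi$ and $g^\xi_\alpha$.

Second, if $\chi$ is good, then so is $\chi^\sigma$. Given a witness $\langle f_\alpha:\alpha<\chi\rangle$, assign to $\eta\in{}^\sigma\chi$ the function
$$j\mapsto\langle f_{\eta(\varepsilon)}(j):\varepsilon<\sigma\rangle\in{}^\sigma\mu .$$
Any $\mu$ of the $\eta$'s involve at most $\mu$ indices $\alpha$. Take thresholds $j_\alpha$ for these, and give $\eta$ the threshold $\sup_{\varepsilon<\sigma}j_{\eta(\varepsilon)}<\kappa$. ∎

## 3. Prediction

We first note that (ii), for all stationary $T$ and all $\theta<\mu$, implies (i). Split $T$ into $\rho$ stationary sets, and shrink each to a stationary set on which $|C_\delta|$ is bounded by some infinite $\tau<\mu$. On that set apply (ii) with $\theta^\tau<\mu$ colours, taking each $F_\delta$ injective on ${}^{C_\delta}\theta$. Let $c_\delta$ be the member of ${}^{C_\delta}\theta$ with colour $c(\delta)$ if there is one, and arbitrary otherwise. These functions witness (i).

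The hypotheses of Corollaries 5 and 6 below pass to stationary subsets. So in each it is enough to prove $\Phi(\bar C,\theta)$ for $2\le\theta<\mu$.

Put $X={}^\mu2$. "Almost all" means all but nonstationarily many. The key lemma says that when prediction fails, any sequence in $X$ can be recovered, up to a short list, from the restrictions of a single function.

**Lemma 4.** *Suppose $2\le\theta<\mu$ and $\Phi(\bar C,\theta)$ fails. Then there are sets $L_\delta(p)\in[X]^{<\mu}$, for $\delta\in S$ and $p\in{}^{C_\delta}\lambda$, with the following property. For every sequence $\langle x_\delta:\delta\in S\rangle$ in $X$ there is $f:\rho\to\lambda$ such that*
$$x_\delta\in L_\delta(f{\restriction}C_\delta)\quad\text{for almost all }\delta\in S .$$

*Proof.* Let $\langle F_\delta:\delta\in S\rangle$ witness the failure. Let $G$ be the set of functions $g:X\to\theta$ such that, for some $\beta<\mu$, the value $g(x)$ depends only on $x{\restriction}\beta$. As $\mu$ is a strong limit, $|G|\le\mu$. Fix a bijection between $\lambda$ and ${}^G\lambda$. Applied pointwise, it identifies each function $p$ into $\lambda$ with a family $\langle p^g:g\in G\rangle$ of functions into $\lambda$. Define
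$$L_\delta(p)=\{x\in X:\ g(x)\ne F_\delta(p^g)\text{ for all }g\in G\}.$$

No $g\in G$ maps $L_\delta(p)$ onto $\theta$. So for each $\beta<\mu$, the members of $L_\delta(p)$ have fewer than $\theta$ distinct restrictions to $\beta$. Since $\operatorname{cf}\mu=\kappa$, this gives $|L_\delta(p)|\le\theta^\kappa<\mu$.

Now let $\langle x_\delta:\delta\in S\rangle$ be given. For each $g\in G$, the guess $c(\delta)=g(x_\delta)$ fails. So some $f^g:\rho\to\lambda$ satisfies $F_\delta(f^g{\restriction}C_\delta)\ne g(x_\delta)$ for almost all $\delta\in S$. As $|G|<\rho$, the function $f$ identified with $\langle f^g:g\in G\rangle$ is as required. ∎

**Corollary 5.** *If $\lambda$ is regular and $\chi^\sigma<\lambda$ for all $\chi<\lambda$, then every tame system on a stationary $S\subseteq S^\lambda_\sigma$ predicts.*

*Proof.* Suppose $\Phi(\bar C,\theta)$ fails, and take the lists from Lemma 4. Enumerate the partial functions from $\lambda$ to $\lambda$ of size $<\lambda_1$ as $\langle p_\xi:\xi<\lambda\rangle$. Let $P_\delta$ be the set of functions $C_\delta\to\lambda$ of the form
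$$\Big(\bigcup_{\xi\in w}p_\xi\Big){\restriction}C_\delta,\qquad w\in[\delta]^{\le\sigma}.$$
Then $|P_\delta|\le|\delta|^\sigma<\lambda$, so we can choose $x_\delta\in X\setminus\bigcup_{p\in P_\delta}L_\delta(p)$.

Let the families $\mathcal A_\alpha$ witness tameness, and let $f:\lambda\to\lambda$ be arbitrary. For club many $\delta$, every $f{\restriction}a$ with $a\in\bigcup_{\alpha<\delta}\mathcal A_\alpha$ is enumerated before $\delta$. For such $\delta\in S$ we have $f{\restriction}C_\delta\in P_\delta$, and so $x_\delta\notin L_\delta(f{\restriction}C_\delta)$. This contradicts Lemma 4. ∎

**Corollary 6.** *Every system on a stationary $S\subseteq\lambda_1$ with $\sup C_\delta<\delta$ for all $\delta\in S$ predicts.*

*Proof.* By Fodor's lemma we may shrink $S$ so that all $C_\delta$ are contained in one $\gamma<\lambda_1$. Suppose $\Phi(\bar C,\theta)$ fails, and take the lists from Lemma 4. As $2^{<\lambda_1}=\lambda$, we may identify $X$ with ${}^{<\lambda_1}2$. For each $\eta\in{}^{\lambda_1}2$ there is then $f_\eta$ with
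$$\eta{\restriction}\delta\in L_\delta(f_\eta{\restriction}C_\delta)\quad\text{for almost all }\delta\in S .$$
Since $\lambda^{|\gamma|}\le\lambda<2^{\lambda_1}$, there are $\mu$ distinct $\eta$'s with the same $f_\eta{\restriction}\gamma$. For almost all $\delta\in S$, their restrictions to $\delta$ are $\mu$ distinct members of a single list. But every list has size $<\mu$. ∎

The two-colour part of (c′) is classical. We include its proof for completeness.

**Lemma 7** (Devlin–Shelah [6]). *If $S\subseteq\lambda_1$ is a club, or is not in the weak diamond ideal, then $\Phi(\bar C,2)$ holds for every system on $S$.*

*Proof.* We may assume $C_\delta=\delta$. By definition, $S$ is outside the weak diamond ideal when $\Phi(\bar C,2)$ holds for functions $f$ into $2$ in place of $\lambda$. The two versions are equivalent. Indeed, $f:\lambda_1\to{}^\mu2$ is coded by the binary function $\mu\cdot\alpha+\varepsilon\mapsto f(\alpha)(\varepsilon)$, and this coding commutes with restriction to the club many $\delta$ with $\mu\cdot\delta=\delta$.

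It remains to treat $S=\lambda_1$. Suppose $\langle F_\delta\rangle$ witnesses failure. Then every $c:\lambda_1\to2$ agrees on a club with $\delta\mapsto1-F_\delta(f{\restriction}\delta)$ for some $f$. Merging $\mu$ functions as in Lemma 4, we obtain a map $D$ such that every function $\lambda_1\to X$ agrees on a club with $\delta\mapsto D(f{\restriction}\delta)$ for some $f:\lambda_1\to\lambda$. Identify $X$ with the set of finite sequences from ${}^{<\lambda_1}\lambda$.

Given $f_0:\lambda_1\to\lambda$, put $E_0=\lambda_1$. Recursively choose $f_{n+1}$ and a club $E_{n+1}\subseteq E_n$ such that, for $\delta\in E_{n+1}$,
$$D(f_{n+1}{\restriction}\delta)=\langle f_k{\restriction}\delta_n:k\le n\rangle,\quad\text{where }\delta_n=\min(E_n\setminus(\delta+1)).$$
Let $E=\bigcap_nE_n$. For $\delta\in E$, the next point of $E$ is $\delta'=\sup_n\delta_n$. So $D$ computes $\langle f_k{\restriction}\delta':k<\omega\rangle$ from $\langle f_k{\restriction}\delta:k<\omega\rangle$. By induction along $E$, the sequence $\langle f_k{\restriction}\min E:k<\omega\rangle$ determines $f_0$. There are only $\lambda$ such sequences, but more than $\lambda$ functions $f_0$, a contradiction. ∎

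## 4. Proof of Theorem 1

Assume (A) fails. By Lemma 3, $\lambda$ is regular and $\chi^\sigma<\lambda$ for all $\chi<\lambda$. By Corollary 5, all tame systems on stationary subsets of $S^\lambda_\sigma$ predict.

If $\lambda_1=\lambda$, then $\lambda^{<\lambda}=\lambda$ and every such system is tame. So (B) holds.

If $\lambda_1<\lambda$, we already have (C)(a) and (C)(b). Corollary 6 and Lemma 7 give (C)(c′). For (C)(c), Lemma 2 gives a $\mu^+$-free family $\langle f_\delta:\delta<\lambda_1\rangle$ in ${}^\kappa\mu$. For $\delta\in S$ above the ordinal product $\mu\cdot\kappa$, put
$$C_\delta=\{\mu\cdot j+f_\delta(j):j<\kappa\}.$$
These sets have order type $\kappa$, form a $\mu^+$-free family, and satisfy $\sup C_\delta=\mu\cdot\kappa<\delta$. By Corollary 6 the system predicts. ∎

## Appendix. Three colours can fail in (C)(c′)

This appendix is not used in the proof above. It explains the formulation of (c′). The analogous difference between two and three colours at $\omega_1$ is due to Shelah; see [9].

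**Proposition 8.** *Relative to a supercompact cardinal, it is consistent that $\mu$ is a strong limit of cofinality $\omega_1$, that $2^\mu=\mu^{++}<2^{\mu^+}$, and that $\Phi(\langle\delta:\delta<\mu^+\rangle,3)$ fails.*

In this model $\mu\in\mathbf C_{\omega_1}$ by [1, Claim 1.3(a)], and (C)(a) holds with $\sigma=\omega$. This is the case in which the proof in [1] asserts (c′). The model does not refute the disjunction itself, since (A) also holds there by [1, Claim 3.12].

*Proof.* By Laver [7], we may assume that $\mu$ is supercompact and remains so after any $\mu$-directed closed forcing. We may also arrange that $\rho:=\mu^+=2^\mu$ and $2^\rho>\rho^+$.

*One step.* Enumerate ${}^\rho\rho$ as $\langle h_s:s<2^\rho\rangle$. A condition is a triple $(\delta,L,\langle t_s:s\in H\rangle)$ such that:

* $\delta<\rho$ and $H\in[2^\rho]^{<\rho}$;
* $t_s\in{}^\delta\rho$, and $s\mapsto t_s$ is at most two-to-one;
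* $L$ is a partial function of size $<\rho$ from ${}^{<\delta}\rho$ to $[\rho]^{\le2}$.

A condition $(\delta',L',\langle t'_s:s\in H'\rangle)$ extends it if $\delta'\ge\delta$, $L'\supseteq L$, $H'\supseteq H$, and, for each $s\in H$,
$$t'_s\supseteq t_s\quad\text{and}\quad h_s(\beta)\in L'(t'_s{\restriction}\beta)\ \text{ for }\delta\le\beta<\delta'.$$

Call a condition *separated* if $s\mapsto t_s$ is injective. Every condition has a separated extension of height $\delta+1$: put $L'(t_s)=\{h_r(\delta):r\in H,\ t_r=t_s\}$ and append distinct last entries to the $t_s$. Any new index can be added to a separated condition. The union of a directed set of fewer than $\rho$ separated conditions is a separated lower bound.

So the generic $L$ has the following property. For each ground-model $h\in{}^\rho\rho$ there is $t\in{}^\rho\rho$ with
$$h(\beta)\in L(t{\restriction}\beta)\quad\text{for all sufficiently large }\beta<\rho.\tag{$*$}$$

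*The iteration.* Iterate this forcing $\rho^+$ times with supports of size $<\rho$. The conditions whose coordinates are forced to be separated form a dense $\rho$-directed closed set. In particular, no sequences of length $<\rho$ are added.

The conditions whose coordinates are separated ground-model triples are also dense. To see this, take a decreasing $\omega$-sequence in the first dense set, each term deciding all coordinates of the previous one, and form coordinatewise unions.

Such a condition is described by a partial function of size $<\rho$, sending each coordinate $\xi$ to its $(\delta,L)$ and each pair $(\xi,s)$ to its $t_s$. The values lie in a fixed set of size $\rho^{<\rho}=\rho$. By the $\Delta$-system lemma, among any $\rho^+$ of these functions, two agree on their common domain. The coordinatewise union of the two conditions is a common extension, because the heights do not change and the maps $s\mapsto t_s$ are at most two-to-one.

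Thus the iteration is $\rho^+$-c.c. It preserves cardinals, and every member of ${}^\rho\rho$ appears at an intermediate stage. Call the extension $W$. Compose the generic maps $L$ with fixed surjections $\rho\to\gamma$ for $0<\gamma<\rho^+$. This gives a family $\mathcal L\in W$ of at most $\rho^+$ maps into $[\rho^+]^{\le2}$ such that every $h:\rho\to\rho^+$ in $W$ satisfies $(*)$ for some $L\in\mathcal L$ and $t\in{}^\rho\rho$.

*Making $\mu$ singular.* Over $W$, add $\rho^+$ Cohen subsets of $\mu$, which keeps $\mu$ supercompact. Then apply Magidor forcing [8] to give $\mu$ cofinality $\omega_1$. Magidor forcing has size $2^\mu$, is $\mu^+$-c.c., preserves cardinals and keeps $\mu$ a strong limit. So the two-step forcing is $\rho$-c.c. and has a dense subset of size $\rho^+$. In the final model, $\lambda=2^\mu=\rho^+<2^\rho$.

In $W$ we have $(\rho^+)^\mu=\rho^+$, so we can list the nice names for elements of $3$ as $\langle\dot\tau_\zeta:\zeta<\rho^+\rangle$. Let $\tau_\zeta$ be their values. Regard functions into $\lambda$ as functions into $\mathcal L\times\rho$. For $0<\beta<\rho$, $L\in\mathcal L$ and $u\in{}^\beta\rho\cap\operatorname{dom}L$, define
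$$F_\beta\big(\langle(L,u(\alpha)):\alpha<\beta\rangle\big)=\min\big(3\setminus\{\tau_\zeta:\zeta\in L(u)\}\big).$$
Give all other arguments colour $0$.

Every $c:\rho\to3$ in the final model has the form $c(\beta)=\tau_{h(\beta)}$ with $h\in W$. Take $L$ and $t$ satisfying $(*)$ for $h$, and put $f(\alpha)=(L,t(\alpha))$. Then $F_\beta(f{\restriction}\beta)\ne c(\beta)$ for all sufficiently large $\beta$. So no $c$ guesses correctly. ∎
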